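\documentclass[a4paper,fleqn,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Wiener test for clustering in spatial populations\\ with seed-banks of unbounded strength}
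\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the spatial Moran model of den Hollander and Nandan, colony $i\in\Z^d$ consists of $N_i$ active and $M_i$ dormant individuals. Their description of the clustering regime requires the ratios $M_i/N_i$ to be bounded and the sizes $N_i$ to be non-clumping. We determine the clustering regime without these two conditions.

For all sizes and all migration kernels, coexistence is equivalent to the solvability of a system of linear inequalities built from the motion of one lineage, and it always prevails when $d\ge3$. For $d\le2$, centred migration with $2+\delta$ moments, arbitrary $N_i$ and seed-banks that obey a doubling condition, clustering is equivalent to the divergence of a series whose terms are computed from the sizes by a finite recursion. For stationary ergodic sizes no regularity, moment or mixing condition is needed: with centred migration of finite variance, the system clusters if and only if $\sum_r r/\sum_{|i|\le r}(1+M_i/N_i)=\infty$. Finally, we show that on $\Z^2$ no test in terms of the sizes alone can cover all deterministic sizes, even for symmetric nearest-neighbour migration.

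\medskip\noindent
\emph{Keywords:} Moran model, seed-bank, coexistence versus clustering, Wiener test, collisions of random walks.

\medskip\noindent
\emph{MSC 2020:} Primary 60K35; Secondary 60J45, 92D25.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and targets}

A seed-bank withholds part of a population from reproduction and so delays the loss of genetic diversity. The genealogy of one colony with a seed-bank was described in \cite{BCKW}. With infinitely many colonies, diversity may disappear locally (\emph{clustering}) or persist (\emph{coexistence}). For identical colonies in the large-colony-size limit, this dichotomy was analysed in \cite{GHO}.

Den Hollander and Nandan \cite{HN1} introduced a model on $\Z^d$ in which the numbers $N_i$ of active and $M_i$ of dormant individuals are finite and vary with the colony $i$. The main theorem of \cite{HN2} assumes that
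\begin{equation}\label{old}
\sup_i\frac{M_i}{N_i}<\infty,\qquad \inf_i\sum_{|j-i|\le r}\frac1{N_j}>0\quad\text{for some }r<\infty,
\end{equation}
and that the return probability of the symmetrised migration is regularly varying. It states that clustering requires the symmetrised migration to be recurrent, and that recurrence suffices when the migration is symmetric. (A gap in the published proof was later closed with a zero-one law; see \cite{N,Nth}.) The second condition in \eqref{old} is called \emph{non-clumping}. To identify the clustering regime when the first condition fails is open problem (A) of \cite{HN2}. The question is raised again in \cite{N}, where ergodic sizes with a uniform upper bound are studied.

Under \eqref{old} the sizes do not enter the answer. Without \eqref{old} they do, and our target is to find out how. We prove the following.
\begin{itemize}
\item[(1)] A necessary and sufficient criterion for all sizes and all kernels, which always gives coexistence when $d\ge3$ (Theorem~\ref{T.crit}).
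\item[(2)] An explicit series test for $d\le2$ and centred migration (Theorem~\ref{T.wiener}). The $N_i$ are arbitrary, and the bound on $M_i/N_i$ is replaced by a doubling condition. This is our main result.
\item[(3)] A volume test for all stationary ergodic sizes (Theorem~\ref{T.erg}).
\item[(4)] Sizes on $\Z^2$ for which one symmetric nearest-neighbour kernel gives clustering and another gives coexistence (Theorem~\ref{T.kernel}). A test like the one in (2) therefore needs some condition on the seed-banks.
\end{itemize}

The main step is to compare the Green function of two lineages, restricted to the states in which they can coalesce, with that of an electrical network on the tree of triadic cubes. Several ideas are borrowed. The criterion in (1) is a variant of the Liouville theory for Schr\"odinger operators of Grigor'yan and Hansen \cite{GH}, which includes Wiener-type tests on manifolds. The Wiener test for random walk is due to It\^o and McKean \cite{IM}. Capacities on trees, and energies written as sums over cubes, come from Lyons \cite{Ly} and Pemantle and Peres \cite{PP}. For capacities under a sector condition see \cite{GL}. Second moments of collision counts are used in \cite{BPS} and, for variable speed walks with power-law weights, in \cite{Ch}. The last step in the proof of (3) is modelled on the mass transport argument of Hutchcroft and Peres \cite{HP}.

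\subsection{Outline}

Section~\ref{s.main} recalls the model and states the results. Section~\ref{s.dual} contains the estimates on the dual. The theorems are proved in Section~\ref{s.proofs}, and Section~\ref{s.disc} lists the cases that are not made explicit. Appendix~\ref{app} collects three Fourier estimates.

\section{Main theorems}\label{s.main}

Section~\ref{ss.def} fixes the model and Section~\ref{ss.res} gives the results. Throughout, $|\cdot|$ is the supremum norm, $B(x,r):=\{y\in\Z^d\colon|y-x|\le r\}$, and $c,C$ are positive constants that may change from line to line.

\subsection{Quick definition of the system}\label{ss.def}

There are two types. At rate $a(i,j)$, each active individual in colony $i$ copies the type of a uniformly chosen active individual in colony $j$. At rate $\lambda>0$ it swaps places with a uniformly chosen dormant individual in colony $i$. We keep the standing assumptions of \cite{HN2}.

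\begin{assumption}{\bf [Standing assumptions]}\label{A.stand}
The kernel $a$ is irreducible and translation invariant, with $a(0,0)=\frac12$ and $\bar a:=\sum_{j\ne0}a(0,j)<\infty$. All $N_i,M_i$ are at least $2$. Either $\log N_i=o(|i|)$ and $a$ has an exponential moment, or $N_i=O(|i|^{p})$ and $a$ has a moment of order larger than $d+p$, for some $p>0$.
\end{assumption}

Put
\[
K_i:=\frac{N_i}{M_i},\qquad m_i:=1+\frac{M_i}{N_i},\qquad m(A):=\sum_{i\in A}m_i .
\]
A single lineage is the Markov chain $X$ on $G:=\Z^d\times\{0,1\}$ that jumps from $(i,1)$ to $(j,1)$ at rate $a(i,j)$ for $j\neq i$, from $(i,1)$ to $(i,0)$ at rate $\lambda$, and from $(i,0)$ to $(i,1)$ at rate $\lambda K_i$. Here $1$ means active and $0$ means dormant. We write $Y_t$ for the colony occupied by $X_t$.

The system \emph{clusters} if, started from independent and identically distributed types, it converges to a mixture of the two mono-type states. Otherwise it \emph{coexists}. The only fact about the population process that we use is the following. The two-particle dual $\xi$ is recalled in Definition~\ref{D.xi}.

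\begin{theorem}{\bf [Duality]} {\rm\cite[Theorem 3.17]{HN1}}\label{T.HN}
The system clusters if and only if, from every initial state, the two particles of $\xi$ coalesce with probability $1$.
\end{theorem}

The last sentence of Assumption~\ref{A.stand} is needed to construct the population process. Our arguments concern $\xi$, and use that sentence only to know that $a$ has a third moment when $d\ge3$.

\subsection{Clustering versus coexistence}\label{ss.res}

Let
\begin{equation}\label{Gamma}
p_t(i,j):=\P_{(i,1)}\big(X_t=(j,1)\big),\qquad \Gamma_s(i,j):=\int_0^\infty\e^{-st}p_t(i,j)^2\,\d t,\qquad\Gamma:=\Gamma_0 .
\end{equation}

\begin{theorem}{\bf [Clustering criterion]}\label{T.crit}
The system coexists if and only if there is a $\mu\colon\Z^d\to[0,\infty)$ such that
\begin{equation}\label{crit}
1\le N_i\mu_i+\sum_j\Gamma(i,j)\mu_j<\infty\qquad\text{for all }i\in\Z^d .
\end{equation}
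If $d\ge3$, then the system coexists for all sizes and all kernels.
\end{theorem}

We next make the criterion explicit for $d\le2$. Let $Q_n:=B(0,3^n/2)$. A \emph{cube} of level $k\ge0$ is a set $Q=z+Q_k$ with $z\in3^k\Z^d$. Its side is $\ell(Q):=3^k$, and $Q^+:=z+Q_{k+1}$ is its threefold enlargement. If $k\ge1$, then $Q$ is the union of $3^d$ cubes of level $k-1$, called its children.

\begin{definition}{\bf [Resistance and conductance of a cube]}\label{D.cond}
Put $\cC(\{i\}):=1/N_i$ and, for cubes of level $k\ge1$,
\begin{equation}\label{rec}
R(Q):=\frac{\ell(Q)^{2-d}}{m(Q^+)},\qquad
\frac1{\cC(Q)}:=R(Q)+\frac1{\sum_{Q'\text{ child of }Q}\cC(Q')} .
\end{equation}
\end{definition}

\begin{assumption}{\bf [Centred migration and doubling]}\label{A.reg}
We have $d\le2$, $\sum_jj\,a(0,j)=0$ and $\sum_j|j|^{2+\delta}a(0,j)<\infty$ for some $\delta\in(0,1)$. Moreover, there is a $C$ such that, for all $r\ge1$:
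\begin{itemize}
\item if $d=1$, then $m([-2r,2r])\le C\min\{m([-r,0]),m([0,r])\}$;
\item if $d=2$, then $m(B(x,2r))\le C\,m(B(x,r))$ for all $x\in\Z^2$.
\end{itemize}
\end{assumption}

For $d=2$ the moment condition is already part of Assumption~\ref{A.stand}. For $d=1$ the doubling condition concerns only the cumulative strength of the seed-banks on the two sides of the origin, so that $m_i$ may be very irregular locally. The kernel need not be symmetric.

\begin{theorem}{\bf [Clustering regime: Wiener test]}\label{T.wiener}
Under Assumption~\ref{A.reg}, the system clusters if and only if
\begin{equation}\label{wiener}
\sum_{n\ge1}R(Q_n)\,\cC(Q_n)=\infty .
\end{equation}
\end{theorem}

The series involves neither $a$ nor $\lambda$. The next two corollaries evaluate it.

\begin{corollary}{\bf [Bounded seed-banks]}\label{C.bdd}
Let $a$ be as in Assumption~\ref{A.reg}, and let $\sup_iM_i/N_i<\infty$.
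\begin{itemize}
\item[\rm(a)] If $d=1$, then the system clusters, whatever the $N_i$.
\item[\rm(b)] If $d=2$, then it clusters when $\sum_nn^{-1}9^{-n}\sum_{i\in Q_n}N_i^{-1}=\infty$, and it coexists when $\sum_n9^{-n}\sum_{i\in Q_n}N_i^{-1}<\infty$.
\end{itemize}
\end{corollary}

\begin{corollary}{\bf [Growing colonies]}\label{C.rad}
Let $a$ be as in Assumption~\ref{A.reg}. Suppose that $N_i\asymp f(|i|)$ and $m_i\asymp g(|i|)$, where $f,g\ge1$ are non-decreasing, $f(2r)\le Cf(r)$ and $g(2r)\le Cg(r)$. Then the system clusters if and only if
\begin{equation}\label{simple}
\sum_{r\ge1}r^{1-d}\,\frac{\sum_{|i|\le r}1/N_i}{\sum_{|i|\le r}(1+M_i/N_i)}=\infty .
\end{equation}
For $d=2$ this is equivalent to $\sum_{i\ne0}|i|^{-2}(N_i+M_i)^{-1}=\infty$.
\end{corollary}

For instance, on $\Z$ with $N_i\asymp(1+|i|)^p$ and $m_i\asymp(1+|i|)^q$, $p,q\ge0$, the system clusters if and only if $q=0$ or $p+q\le1$. On $\Z^2$ the borderline is a total colony size of order $\log|i|$.

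\begin{remark}
For irregular $N_i$, \eqref{simple} cannot replace \eqref{wiener}. Take $d=2$ and $M_i=N_i$, with $N_i=2$ on the annuli $Q_{j^2}\setminus Q_{j^2-1}$, $j\ge1$, and $N_i=(2+|i|)^3$ elsewhere. Then \eqref{simple} holds. On the other hand, \eqref{rec} gives by induction that $\cC(Q)\le C9^k/k$ for cubes of level $k\geq1$, and that $\cC(Q_n)\le\cC(Q_{j^2})+C$ for $j^2\le n<(j+1)^2$. Hence \eqref{wiener} fails.
\end{remark}

For stationary sizes the doubling condition can be dropped, and heavy-tailed migration is allowed. Let $\psi(\theta):=\sum_ja(0,j)(1-\e^{\ii\theta\cdot j})$. We say that $a$ has \emph{index} $\alpha\in(0,2]$ if
\begin{equation}\label{index}
c|\theta|^\alpha\le\operatorname{Re}\psi(\theta)\le|\psi(\theta)|\le C|\theta|^\alpha,\qquad\theta\in[-\pi,\pi]^d .
\end{equation}
Every centred kernel with finite variance has index $2$.

\begin{theorem}{\bf [Clustering regime: ergodic sizes]}\label{T.erg}
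Let $a$ have index $\alpha$, and let $(N_i,M_i)_{i\in\Z^d}$ be a stationary ergodic random field. For almost every realisation, the system clusters if and only if
\begin{equation}\label{volume}
\sum_{r\ge1}\frac{r^{\alpha-1}}{m(B(0,r))}=\infty .
\end{equation}
\end{theorem}

One might hope for a test that covers all deterministic sizes and, like \eqref{wiener}, is the same for all symmetric kernels of finite range. In the plane there is none.

\begin{theorem}{\bf [Dependence on the kernel]}\label{T.kernel}
There are sizes $(N_i,M_i)_{i\in\Z^2}$ with $N_i\le(2+|i|)^3$, and symmetric nearest-neighbour kernels $a$ and $a'$, such that the system clusters for $a$ and coexists for $a'$.
\end{theorem}

\section{Dual processes: comparison with an independent pair and with a tree}\label{s.dual}

Section~\ref{ss.indep} removes the interaction from the dual. Section~\ref{ss.tree} compares $\Gamma_s$ with the network of Definition~\ref{D.cond}. Neither step needs a condition on the sizes. Section~\ref{ss.single} estimates $p_t$.

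\subsection{Comparison with an independent pair}\label{ss.indep}

Let $\bX=(X,X')$ be a pair of independent lineages. Write $\mathbf i:=[(i,1),(i,1)]$, and call the set of these states the \emph{diagonal}. The states $[(i,1),(i,0)]$ and $[(i,0),(i,1)]$ are called \emph{mixed}. We regard a function $v$ on $\Z^d$ as the function on $G^2$ that equals $v_i$ at $\mathbf i$ and vanishes off the diagonal. Put
\[
V_i:=\frac1{N_i},\qquad H:=\int_0^\infty V(\bX_t)\,\d t .
\]

\begin{definition}{\bf [Two-particle dual]}\label{D.xi}
Flag each jump of $\bX$ into $\mathbf i$ with probability $1/N_i$, and each jump into $[(i,0),(i,0)]$ with probability $1/M_i$. Further flags, called \emph{marks}, arrive at rate $V(\bX_t)$. The chain $\xi$ evolves like $\bX$, except that a flagged switch between the active and the dormant state is cancelled, and any other flag causes coalescence.
\end{definition}

Since $K_i/N_i=1/M_i$, these are the rates of the process $\xi$ in \cite[Section 3.1]{HN2}.

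\begin{lemma}{\bf [Zero-one law]}\label{L.01}
The probability $\P_\eta(H=\infty)$ does not depend on $\eta\in G^2$ and equals $0$ or $1$.
\end{lemma}

\begin{proof}
Let $u(t,x)$ be a bounded space-time harmonic function of $X$. The holding times in active states are independent and exponential with rate $\bar a+\lambda$. They are also independent of the jump chain and of the dormant holding times. Let $\theta_n$ be the time at which the $n$-th of them ends. A fixed shift changes the Gamma law of order $n$ by $o(1)$ in total variation, so optional stopping gives
\[
u(t,x)-u(0,x)=\E_x\big[u(t+\theta_n,X_{\theta_n})-u(\theta_n,X_{\theta_n})\big]\to0 .
\]
Thus $u$ does not depend on $t$. Then $u(i,0)=u(i,1)$, and $u(\cdot,1)$ is harmonic for $a$. By the Choquet--Deny theorem, $u$ is constant.

Constancy of all bounded space-time harmonic functions is equivalent to $\|\P_x(X_t\in\cdot)-\P_y(X_t\in\cdot)\|_{\rm TV}\to0$ for all $x,y$ \cite[Chapter 6]{Th}. The latter property passes to $\bX$. Hence the bounded harmonic function $\eta\mapsto\P_\eta(H=\infty)$ is constant, and by L\'evy's zero-one law the constant is $0$ or $1$.
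\end{proof}

The next result was obtained in \cite{HN2} under \eqref{old}.

\begin{proposition}{\bf [Removal of the interaction]}\label{P.H}
The system clusters if and only if $H=\infty$ almost surely.
\end{proposition}

\begin{proof}
We use repeatedly that an increasing process with bounded jumps and its compensator are almost surely both bounded or both unbounded. For either chain, let $J$ be the sum of $1/N_i$ over all entrances into states $\mathbf i$. It differs by at most $1$ from the corresponding sum over exits. The exit rate from $\mathbf i$ lies between $2(\bar a+\lambda)$ and $2(\bar a+\lambda)+1$. So $J<\infty$ if and only if the integral of $V$ along the path is finite.

Suppose that $H<\infty$ almost surely. The number of flagged entrances of $\bX$ into the diagonal has the same compensator as $J$, which is finite. From a mixed state at $i$, flagged jumps into $\mathbf i$ and into $[(i,0),(i,0)]$ have the same rate $\lambda/M_i$. It follows that there are finitely many flags of each kind. By the Markov property there is a state from which, with positive probability, no flag occurs. From this state $\xi$ may fail to coalesce.

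Suppose that $H=\infty$ almost surely. Then $\xi$ meets a flag almost surely, from every state. On the event of no coalescence it therefore has infinitely many cancelled jumps, so that the integral of $1/M_i$ over the time spent in mixed states is infinite. In a mixed state the compensator of $J$ grows at rate $\lambda K_i(1-1/N_i)/N_i\ge\lambda/(2M_i)$. Hence $J=\infty$ and $\int V(\xi_t)\,\d t=\infty$ on this event. But $V$ is at most the coalescence rate, so this integral has mean at most $1$, and the event is null.

Theorem~\ref{T.HN} and Lemma~\ref{L.01} complete the proof.
\end{proof}

From now on $\tau_s$ is an independent exponential time with rate $s$, and $\tau_0:=\infty$.

\begin{lemma}{\bf [Equilibrium measure]}\label{L.eq}
Let $v\colon\Z^d\to[0,1]$ and $s\ge0$ be such that $\int_0^{\tau_s}v(\bX_t)\,\d t<\infty$ almost surely. Put $h(\eta):=\E_\eta[\exp(-\int_0^{\tau_s}v(\bX_t)\,\d t)]$ and $\mu_j:=v_jh(\mathbf j)$. Then
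\begin{equation}\label{eqm}
1-h(\eta)=\sum_j\mu_j\int_0^\infty\e^{-st}\,\P_\eta(\bX_t=\mathbf j)\,\d t .
\end{equation}
In particular, $(\Gamma_s\mu)_i=1-h(\mathbf i)$.
\end{lemma}

\begin{proof}
Take expectations in $1-\e^{-\int_0^{\tau_s}v}=\int_0^{\tau_s}v(\bX_t)\,\e^{-\int_t^{\tau_s}v}\,\d t$ and apply the Markov property at time $t$.
\end{proof}

\subsection{Comparison with a tree}\label{ss.tree}

In this subsection $a$ has index $\alpha$, and $R(Q):=\ell(Q)^{\alpha-d}/m(Q^+)$. For $\alpha=2$ this agrees with \eqref{rec}. For $f\in\ell^2(\Z^d)$ put
\[
\|f\|_\beta^2:=(2\pi)^{-d}\int_{[-\pi,\pi]^d}|\theta|^\beta|\hat f(\theta)|^2\,\d\theta .
\]
Give $G$ the weights $\varpi(i,1):=1$ and $\varpi(i,0):=1/K_i$, so that colony $i$ has total weight $m_i$. On $\ell^2(\varpi)$, the generator $L$ of $X$ is the sum of a self-adjoint exchange part, which is a direct sum of $2\times2$ blocks, and a bounded migration part. Its adjoint is the generator for the reversed kernel $a^*(i,j):=a(j,i)$. We put a star on all quantities that belong to $a^*$. By \eqref{index}, for real $f,f'$ in the domain,
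\begin{equation}\label{form}
\begin{aligned}
&\langle f,-Lf\rangle\asymp\|f(\cdot,1)\|_\alpha^2+\sum_i\big(f(i,1)-f(i,0)\big)^2,\\
&\langle f,-Lf'\rangle^2\le C\,\langle f,-Lf\rangle\,\langle f',-Lf'\rangle .
\end{aligned}
\end{equation}
The constants do not depend on the sizes.

Let $\mathbf L$ be the generator of $\bX$ on $\ell^2(\varpi\otimes\varpi)$, and let $\cE_s(F):=\langle F,(s-\mathbf L)F\rangle$. Then $\cE_0$ is the sum, over the two variables, of the one-particle form in that variable integrated against $\varpi$ in the other. The sector condition in the second line of \eqref{form} carries over to $s-\mathbf L$. For $s>0$ and finitely supported $\mu$, the function $U:=(s-\mathbf L)^{-1}\mu$ satisfies $\langle\mu,\Gamma_s\mu\rangle=\langle\mu,U\rangle=\cE_s(U)$ and $\langle\mu,F\rangle^2\le C\cE_s(U)\cE_s(F)$. Therefore
\begin{equation}\label{var}
\langle\mu,\Gamma_s\mu\rangle\le\sup_F\frac{\langle\mu,F\rangle^2}{\cE_s(F)}\le C\langle\mu,\Gamma_s\mu\rangle ,
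\end{equation}
where $F\ne0$ runs through the domain of $\mathbf L$.

Let $\cT_n$ be the set of cubes $Q\subset Q_n$ of level at least $1$, and put
\[
I_n(\mu):=\sum_{Q\in\cT_n}R(Q)\mu(Q)^2,\qquad
\Theta_n:=\sum_{k=1}^n3^{k(\alpha-d)}\max_{Q\in\cT_n,\ \ell(Q)=3^k}m(Q^+).
\]

\begin{proposition}{\bf [Tree energy]}\label{P.tree}
Let $s>0$, and let $\mu\ge0$ be non-zero and supported in $Q_n$.
\begin{itemize}
\item[\rm(a)] $I_n(\mu)\le C(1+s\Theta_n)\langle\mu,\Gamma_s\mu\rangle$.
\item[\rm(b)] Let $\kappa\ge0$ with $\kappa>d-\alpha$. For each $Q\in\cT_n$ with $\mu(Q)>0$, let $\nu_Q$ be a probability measure on $Q^+$ such that
\begin{equation}\label{frost}
\nu_Q(B(z,\rho))\le C_0\,(\rho/\ell(Q))^\kappa,\qquad z\in\Z^d,\ \rho\ge1,
\end{equation}
and put $\chi(Q):=\sum_y\nu_Q(y)^2/m_y$. Then
\[
\langle\mu,\Gamma_s\mu\rangle\le C\Big[\sum_i\mu_i^2+\sum_{Q\in\cT_n}\ell(Q)^{\alpha-d}\chi(Q)\mu(Q)^2+\frac{\chi(Q_n)^2\mu(Q_n)^2}s\Big].
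\]
\end{itemize}
The constants depend only on $a$, $\lambda$, $\kappa$ and $C_0$.
\end{proposition}

\begin{proof}
(a) Fix a smooth $\varphi\colon\mathbb R^d\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]^d$ and vanishes outside $[-1,1]^d$. For a cube $Q$ with centre $z$, put $\varphi_Q(x):=\varphi((x-z)/\ell(Q))$. Then $\|\varphi_Q\|_\beta^2\le C\ell(Q)^{d-\beta}$ for $\beta=0$ and, by taking second differences, for $\beta=4$. By H\"older's inequality the same holds for all $\beta\in[0,4]$. In \eqref{var} take the following function, which depends on the two colonies only:
\[
F(x,y):=\sum_{Q\in\cT_n}w_Q\,\varphi_Q(x)\varphi_Q(y),\qquad w_Q:=R(Q)\mu(Q).
\]
Clearly $\langle\mu,F\rangle\ge I_n(\mu)$. A point $y$ lies in $Q^+$ for at most $3^d$ cubes of each level, so Lemma~\ref{L.orth} gives
\[
\cE_0(F)\le C\sum_ym_y\|F(\cdot,y)\|_\alpha^2\le C\sum_ym_y\sum_{Q\colon y\in Q^+}w_Q^2\,\ell(Q)^{d-\alpha}=CI_n(\mu).
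\]
The part of $F$ that comes from level $k$ has squared norm in $\ell^2(\varpi\otimes\varpi)$ at most
\[
C\sum_{\ell(Q)=3^k}w_Q^2\,m(Q^+)^2=C\sum_{\ell(Q)=3^k}R(Q)\mu(Q)^2\,3^{k(\alpha-d)}m(Q^+).
\]
Cauchy--Schwarz over the levels gives $\|F\|^2\le C\Theta_nI_n(\mu)$, and (a) follows from \eqref{var}.

(b) We bound $\langle\mu,F\rangle$ for general $F$. Let $\bar F(x,y)$ be the $\varpi\otimes\varpi$-average of $F$ over the four states in which the particles occupy the colonies $x$ and $y$. The $\varpi$-average of a function $f$ over colony $i$ differs from $f(i,1)$ by at most $|f(i,1)-f(i,0)|$, and $\|\cdot\|_\alpha\le C\|\cdot\|_0$. Hence \eqref{form} and Jensen's inequality give
\begin{equation}\label{bar}
\sum_ym_y\big(\|\bar F(\cdot,y)\|_\alpha^2+\|\bar F(y,\cdot)\|_\alpha^2\big)+\sum_i\big(F(\mathbf i)-\bar F(i,i)\big)^2\le C\cE_0(F).
\end{equation}
For the last sum, average over one particle at a time and use $m_i\ge1$. Thus replacing $F$ by $\bar F$ changes $\langle\mu,F\rangle$ by at most $C(\cE_0(F)\sum_i\mu_i^2)^{1/2}$.

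Put $\nu_{\{i\}}:=\delta_i$, so that $\chi(\{i\})\le1$. Let $\hat Q$ be the parent of $Q$, and let $\Delta_Q:=\nu_Q-\nu_{\hat Q}$. Telescoping along the tree gives
\begin{equation}\label{tele}
\sum_i\mu_i\,\delta_i\otimes\delta_i=\mu(Q_n)\,\nu_{Q_n}\otimes\nu_{Q_n}+\sum_{Q\subsetneq Q_n}\mu(Q)\big[\Delta_Q\otimes\nu_Q+\nu_{\hat Q}\otimes\Delta_Q\big],
\end{equation}
where the sum includes the cubes of level $0$. Integrate $\bar F$ against \eqref{tele}. By Cauchy--Schwarz, the first term contributes at most
\[
\mu(Q_n)\chi(Q_n)\|F\|\le\mu(Q_n)\chi(Q_n)(\cE_s(F)/s)^{1/2}.
\]
By Cauchy--Schwarz and \eqref{bar}, the square of the contribution of the terms $\Delta_Q\otimes\nu_Q$ is at most
\begin{equation}\label{flow}
C\cE_0(F)\sum_y\frac1{m_y}\Big\|\sum_Q\mu(Q)\nu_Q(y)\Delta_Q\Big\|_{-\alpha}^2 .
\end{equation}
By Lemma~\ref{L.frost}, $\|\Delta_Q\|_{-\beta}^2\le C\ell(Q)^{\beta-d}$ for all $\beta$ close to $\alpha$. For fixed $y$, boundedly many cubes of each level contribute. So Lemma~\ref{L.orth} bounds \eqref{flow} by $C\cE_0(F)\sum_Q\ell(Q)^{\alpha-d}\chi(Q)\mu(Q)^2$. The terms $\nu_{\hat Q}\otimes\Delta_Q$ give the same bound with $\chi(\hat Q)$ in place of $\chi(Q)$, and there we use $\mu(Q)\le\mu(\hat Q)$. Now apply \eqref{var}.
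\end{proof}

\subsection{Single-particle estimates}\label{ss.single}

Let $g_s(y,x):=\int_0^\infty\e^{-st}p_t(y,x)\,\d t$, and write $\P_y$ for $\P_{(y,1)}$. Then
\begin{equation}\label{q}
\P_y(Y_{\tau_s}=x)=q_s(x)\,g_s(y,x),\qquad q_s(x):=s+\frac{s\lambda}{s+\lambda K_x},
\end{equation}
and $\frac12\min\{\lambda,sm_x\}\le q_s(x)\le sm_x$. Measuring only the active time, we see that $g_s$ is the Green function of the random walk with rates $a$, killed at rate $q_s$. Note also that $g_s(y,x)=g_s^*(x,y)\le\min\{g_s(x,x),g_s(y,y)\}$.

\begin{lemma}{\bf [From resolvent to transition kernel]}\label{L.heat}
Let $a$ satisfy \eqref{index}, and put $\Phi_s(y):=\E_y[g_s(y,Y_{\tau_s})]\le g_s(y,y)$. There is a $C$, independent of the sizes, such that
\[
p_t(y,x)\le Ct^{-1}\big(\Phi_{1/t}(y)\,\Phi^*_{1/t}(x)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $s=1/t$. By \eqref{form}, $\e^{zL}$ is a holomorphic contraction semigroup on a sector that does not depend on the sizes \cite[Theorem IX.1.24]{K}. Cauchy's formula gives $\|(s-L)^2\e^{tL}\|\le Cs^2$. The function $u:=(s-L^*)^{-1}\delta_{(y,1)}$ satisfies $u(z,0)\le u(z,1)=g_s(y,z)$, and $su\varpi$ is the law of $X_{\tau_s}$ under $\P_y$. Hence $s\|u\|^2\le\Phi_s(y)$. In the same way, $u':=(s-L)^{-1}\delta_{(x,1)}$ satisfies $s\|u'\|^2\le\Phi_s^*(x)$. Finally, $p_t(y,x)=\langle u,(s-L)^2\e^{tL}u'\rangle$.
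\end{proof}

In the rest of this subsection Assumption~\ref{A.reg} is in force. For $d=2$ we use the standard consequence of doubling that, for some $\kappa,\kappa'>0$,
\begin{equation}\label{dbl}
c\Big(\frac\rho r\Big)^{\kappa'}\le\frac{m(B(x,\rho))}{m(B(y,r))}\le C\Big(\frac\rho r\Big)^{\kappa},\qquad1\le\rho\le r,\ |x-y|\le2r .
\end{equation}
Put
\[
T_n:=3^{n(2-d)}m(Q_n),\qquad R_n:=R(Q_n)\asymp3^{2n(2-d)}/T_n .
\]
The sequence $T_n$ is increasing, $T_{n+1}\le CT_n$, and $T_{n+j}/T_n$ grows at least geometrically in $j$, uniformly in $n$. Let $\sigma_n$ be the exit time of $Y$ from $Q_n$.

\begin{proposition}{\bf [One lineage on scale $n$]}\label{P.single}
There is a $b>1$ such that the following hold for all large $n$ and $k$, where $k':=k-\lceil\sqrt k\,\rceil$.
\begin{itemize}
\item[\rm(a)] $p_t(y,x)\le C3^{n(2-d)}/\min\{t,T_n\}$ for $x,y\in Q_n$ and $t>0$.
\item[\rm(b)] $\int_{T_n/b}^{bT_n}p_t(0,x)^2\,\d t\asymp R_n$ for $x\in Q_n$.
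\item[\rm(c)] $\int_{T_{k'}}^{T_k}p_t(0,x)^2\,\d t\le CR_k$ for $x\in Q_k\setminus Q_{k-1}$.
\item[\rm(d)] $\P_0(\sigma_{k-1}\le T_{k'})\le C3^{-\sqrt k}$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: Reductions.} The upper bound in (b) follows from (a). For the lower bound it is enough to find an $n_0$ such that
\begin{equation}\label{incr}
g_{1/T_{n+n_0}}(0,x)-g_{1/T_n}(0,x)\ge3^{n(2-d)},\qquad x\in Q_n .
\end{equation}
Indeed, the left-hand side is $\int(\e^{-t/T_{n+n_0}}-\e^{-t/T_n})p_t(0,x)\,\d t$. By (a), the integrand is at most $C3^{n(2-d)}T_n^{-1}\e^{-t/T_{n+n_0}}$. So for large $b$ we get $\int_{T_n/b}^{bT_n}p_t(0,x)\,\d t\ge\frac123^{n(2-d)}$, and Cauchy--Schwarz gives the lower bound in (b).

Let $\fa$ be the potential kernel of $a$ (Lemma~\ref{L.pot}). The function $f(z):=\fa(x-z)-\fa(x'-z)$ is bounded, and $Lf=\delta_{(x,1)}-\delta_{(x',1)}$. Dynkin's formula gives
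\begin{equation}\label{dynkin}
g_s(y,x)-g_s(y,x')=\E_y[f(Y_{\tau_s})]-f(y).
\end{equation}

\emph{Step 2: $d=1$.} By subadditivity, $f\le\fa(x-x')$. Hence
\begin{equation}\label{d1a}
g_s(y,x)-g_s(y,x')\le\fa(x-x')+\fa(x'-y)-\fa(x-y)\le C|x-x'| .
\end{equation}
Since the probabilities in \eqref{q} sum to $1$, every finite $A\neq\emptyset$ satisfies
\begin{equation}\label{d1b}
\min_{x'\in A}g_s(y,x')\le C+\frac C{s\,m(A)} .
\end{equation}
Taking $A=Q_n$, we get $g_s(y,x)\le C(3^n+|x|)$ for all $y$ and all $s\ge1/T_n$. By Lemma~\ref{L.heat},
\begin{equation}\label{d1c}
p_t(y,x)\le Ct^{-1}(3^n+|x|)^{1/2}(3^n+|y|)^{1/2},\qquad t\le T_n .
\end{equation}
This gives (a) for $t\le T_n$. If $T_l\le t\le T_{l+1}$ with $l\ge n$, then \eqref{d1c} at level $l+1$ gives $p_t(y,x)\le C/m(Q_l)\le C/m(Q_n)$, which completes (a).

The process $\fa(-Y_t)$, minus the time spent at $(0,1)$ up to time $t$, is a martingale. By Fatou's lemma, for large $l$,
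\[
\P_0(\sigma_l\le\tau_s)\le C3^{-l}g_s(0,0).
\]
The choice $l=k-1$, $s=1/T_{k'}$ gives (d). The choice $s=1/T_l$, together with \eqref{q}, gives
\[
1\le\P_0(\sigma_l\le\tau_s)+\P_0(Y_{\tau_s}\in Q_l)\le C3^{-l}g_s(0,0).
\]
So $g_{1/T_l}(0,x)\ge c3^l-C|x|$ by \eqref{d1a}, and \eqref{incr} follows.

For (c), let $k'<n\le k$ and $s=1/T_n$. Let $A$ be the interval between $0$ and $x$, so that $m(A)\ge c\,m(Q_k)$. For $y=0$ and $x'\in A$, the linear terms in the middle expression of \eqref{d1a} cancel, and it is $O(3^{k(1-\delta)})$. With \eqref{d1b} this gives
\[
g_s(0,x)\le\frac{CT_n}{m(Q_k)}+C3^{k(1-\delta)}\le\frac{CT_n}{m(Q_k)},
\]
because $T_n/m(Q_k)=3^kT_n/T_k\ge3^kC^{-\sqrt k}$. Bounding one factor $p_t$ by \eqref{d1c}, we get
\[
\int_{T_{n-1}}^{T_n}p_t(0,x)^2\,\d t\le\frac{C3^{(n+k)/2}}{T_n}\,g_s(0,x)\le C3^{-(k-n)/2}R_k .
\]
Summation over $n$ proves (c).

\emph{Step 3: $d=2$, parts (a) and (b).} Put $\lg_r(x):=\log(1+r/(1+|x|))$. For $r\ge1$, let $\nu$ be the normalised restriction of $m$ to $B(y,r)$. By \eqref{dbl},
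\begin{equation}\label{logint}
\sup_z\sum_{x'}\nu(x')\lg_r(x'-z)^2\le C .
\end{equation}
Let $s=1/m(B(y,r))$ and $x\in B(y,r)$. Then $q_s\ge c\nu$, and so $\sum_{x'}\nu(x')g_s(y,x')\le C$ by \eqref{q}. By \eqref{logint} and Lemma~\ref{L.pot}, the $\nu$-average of $f(z)$ over $x'$ equals $-\gamma\lg_r(x-z)+O(1)$. Averaging \eqref{dynkin}, we find
\begin{equation}\label{d2a}
g_s(y,x)=\gamma\lg_r(x-y)-\gamma\,\E_y[\lg_r(x-Y_{\tau_s})]+O(1).
\end{equation}
Since $g_s$ decreases in $s$, it follows that
\begin{equation}\label{d2b}
g_s(y,x)\le\gamma\lg_r(x-y)+C\qquad\text{for all $x$ and all }s\ge1/m(B(y,r)).
\end{equation}
(If $|x-y|>r$, then replace $r$ by $|x-y|$.) Suppose next that $1\le s\,m(B(y,r))\le C$ and $x\in B(y,r)$. By \eqref{q}, \eqref{d2b}, and \eqref{logint} for the ball $B(y,2r)$,
\[
\E_y[\lg_r(x-Y_{\tau_s})]\le C+Cs\sum_{z\in B(y,2r)}m_z\big(1+\lg_r(z-y)\big)\lg_r(x-z)\le C .
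\]
This has two consequences. First, \eqref{d2a} becomes
\begin{equation}\label{d2c}
g_s(y,x)=\gamma\lg_r(x-y)+O(1),\qquad s=1/m(B(y,r)),\ x\in B(y,r),
\end{equation}
which implies \eqref{incr}. Second, taking $x=y$ and using \eqref{d2b}, we get $\Phi_s(y)\le C$ for all $s\le1/m(B(y,1))$. For larger $s$ the same bound follows from \eqref{d2b} with $r=1$. Lemma~\ref{L.heat} now gives $p_t(y,x)\le C/t$ for all $x,y,t$, and hence (a).

\emph{Step 4: $d=2$, parts (c) and (d).} We first show that, for all $z$ and all large $\rho$,
\begin{equation}\label{kill}
\P_z\big(Y\text{ leaves }B(z,\rho)\text{ before }\tau_s\big)\le1-c\qquad\text{if }s\ge1/m(B(z,\rho)).
\end{equation}
We may take $s=1/m(B(z,\rho))$. Let $\Lambda\ge2$ be a large constant and let $x\in B(z,\rho/\Lambda)$. For $z'\notin B(z,\rho)$ we have $B(z,\rho)\subset B(z',4|z'-x|)$, so that $g_s(z',x)\le C$ by \eqref{d2b}. By \eqref{d2c}, $g_s(z,x)\ge\gamma\log\Lambda-C$. For large $\Lambda$, the part of $g_s(z,x)$ collected before the exit from $B(z,\rho)$ is therefore at least $1$. By \eqref{q} for the stopped process, $\tau_s$ precedes the exit with probability at least $\sum_{x\in B(z,\rho/\Lambda)}q_s(x)\ge c$. This proves \eqref{kill}.

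Now let $x\in Q_k\setminus Q_{k-1}$, $k'\le n\le k$ and $s=1/T_n$. Fix $0<\varepsilon<\kappa/\kappa'$, and put $J:=3^{\varepsilon(k-n)}$ and $\rho:=3^k/J$. We claim that
\begin{equation}\label{d2d}
\E_0[\e^{-s\sigma_{k-2}}]+g_s(0,x)\le C\e^{-cJ}+Ck3^{-\delta k/2}.
\end{equation}
If $k-n$ is bounded, then this follows from \eqref{d2b}. So assume that $k-n$ is large. Then $m(B(z,\rho))\ge T_n$ for all $z\in Q_k$, by \eqref{dbl}. The mean active time before $\sigma_{k-2}$ is at most $C9^k$. Hence a jump longer than $\rho$ occurs by time $\sigma_{k-2}$ with probability at most $C9^k\rho^{-2-\delta}\le C3^{-\delta k/2}$.

Without such a jump, the lineage must leave at least $cJ$ successive balls of radius $\rho$ by time $\sigma_{k-2}$. By \eqref{kill}, it does so before $\tau_s$ with probability at most $\e^{-cJ}$. In this case it also exits $Q_{k-2}$ at a point $z\in Q_k$ with $|z-x|\ge c3^k$, and $g_s(z,x)\le C$ by \eqref{d2b}. For an arbitrary exit point, $g_s(z,x)\le g_s(x,x)\le Ck$. The strong Markov property at $\sigma_{k-2}$ gives \eqref{d2d}.

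The case $n=k'$ of \eqref{d2d} gives (d). Moreover, since $p_t\le C/t$,
\[
\int_{T_{n-1}}^{T_n}p_t(0,x)^2\,\d t\le\frac C{T_n}\,g_s(0,x)\le C^{k-n+1}\big(\e^{-cJ}+k3^{-\delta k/2}\big)R_k .
\]
Summation over $k'<n\le k$ gives (c).
\end{proof}

\section{Proofs: clustering criterion and clustering regime}\label{s.proofs}

We prove the four theorems in the order in which they were stated. By Proposition~\ref{P.H} and Lemma~\ref{L.01}, clustering follows once $H=\infty$ has positive probability from one initial state, and coexistence follows once $H<\infty$ has. Unless stated otherwise, $\bX$ starts at $\mathbf0$.

\subsection{Clustering criterion}

\begin{proof}[Proof of Theorem~\ref{T.crit}]
If $H<\infty$ almost surely, then Lemma~\ref{L.eq} with $v=V$ and $s=0$ gives a $\mu$ with $N_i\mu_i+(\Gamma\mu)_i=1$ for all $i$.

Conversely, let $\mu$ satisfy \eqref{crit}, and put $U(\eta):=\E_\eta[\int_0^\infty\mu(\bX_t)\,\d t]$, so that $U(\mathbf i)=(\Gamma\mu)_i<\infty$. The non-negative supermartingale $U(\bX_t)$ has mean tending to $0$, so it tends to $0$ almost surely. From some time on, $\bX$ therefore visits only those $\mathbf i$ for which $(\Gamma\mu)_i\le\frac12$. For these, $V_i\le2\mu_i$ by \eqref{crit}. Since $\int_0^\infty\mu(\bX_t)\,\d t<\infty$, we get $H<\infty$.

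Now let $d\ge3$, so that $a$ has a third moment. Suppose first that $a$ is centred. Let $\|\cdot\|$ be the Euclidean norm in which its covariance is the identity, and put $f(z):=\max\{1,\|z\|\}^{-1/2}$. By Taylor's formula,
\[
\sum_ja(0,j)\,[f(z\pm j)-f(z)]=-\tfrac14\big(d-\tfrac52\big)\|z\|^{-5/2}+O(\|z\|^{-3})
\]
for both signs. Hence $f(Y_t-Y'_t)$ is a supermartingale until $Y-Y'$ enters a fixed ball, whichever particles are active. Two lineages that start far apart therefore never meet with positive probability.

Suppose next that $a$ has non-zero mean. Let $S_n$ be the colony of $X$ during its $n$-th active holding time, $n\ge0$, and define $S'_n$ likewise. These are independent lazy random walks with non-zero drift. Condition on both jump chains and on all dormant holding times. If $r:=n+n'\ge1$, then the difference between the starting times of the $n$-th active holding time of $X$ and the $n'$-th of $X'$ has a density bounded by $Cr^{-1/2}$. It is also independent of the lengths of these two holding times. Their mean overlap is thus at most $Cr^{-1/2}$, and
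\[
\E[H]\le C+C\sum_{r\ge1}r^{-1/2}\sum_{n+n'=r}\P(S_n=S'_{n'}).
\]
Split the $r$ independent steps of $S_n-S'_{n'}$ into two halves. The sum of each half has point masses at most $Cr^{-d/2}$. If $S_n=S'_{n'}$, then one of the two sums deviates from its mean by at least $c|n-n'|$. By Chebyshev's inequality,
\[
\P(S_n=S'_{n'})\le Cr^{-d/2}\min\{1,r(n-n')^{-2}\}.
\]
So $\E[H]\le C+C\sum_rr^{-d/2}<\infty$.
\end{proof}

\subsection{Wiener test}

Write $\cC_n:=\cC(Q_n)$, and let $N$ also denote multiplication by $N_i$. By \eqref{rec}, induction on the level and Cauchy--Schwarz,
\begin{equation}\label{thomson}
\frac1{\cC_n}=\min\Big\{\sum_iN_i\mu_i^2+I_n(\mu)\colon\ \mu\text{ is a probability measure on }Q_n\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T.wiener}]
\emph{Step 1: Energy.} For $\mu\ge0$ supported in $Q_n$ we have
\begin{equation}\label{energy}
\langle\mu,(N+\Gamma_{1/T_n})\mu\rangle\asymp\sum_iN_i\mu_i^2+I_n(\mu).
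\end{equation}
The lower bound follows from Proposition~\ref{P.tree}(a), because $\Theta_n\le CT_n$. For $d=1$ this holds since $m(Q^+)\le m(Q_{n+1})$, and for $d=2$ it follows from \eqref{dbl}. For the upper bound, apply Proposition~\ref{P.tree}(b) with $\nu_Q$ the normalised restriction of $m$ to $Q^+$. Condition \eqref{frost} holds with $\kappa=0$ if $d=1$, and by \eqref{dbl} if $d=2$. Moreover, $\chi(Q)=1/m(Q^+)$ and $T_n\chi(Q_n)^2\le R_n$.

We now count the marks of Definition~\ref{D.xi} along $\bX$, and write $(t,i)$ for a mark at time $t$ in colony $i$. Almost surely, there are infinitely many marks if and only if $H=\infty$. Put $w_n:=R_n\cC_n$.

\emph{Step 2: Divergence implies clustering.} Let $\mu^n$ be $\cC_n$ times a minimiser in \eqref{thomson}. Its mass is $\cC_n$, and $\langle\mu^n,(N+\Gamma_{1/T_n})\mu^n\rangle\le C\cC_n$ by \eqref{energy}. Let $Z_n$ be the sum of $N_i\mu_i^n$ over the marks $(t,i)$ with $t\in[T_n/b,bT_n]$. By Proposition~\ref{P.single}(b), for large $n$,
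\[
\E[Z_n]=\sum_i\mu_i^n\int_{T_n/b}^{bT_n}p_t(0,i)^2\,\d t\asymp w_n .
\]
Separating equal and distinct marks, and using the Markov property, we get
\[
\E[Z_n^2]\le CR_n\Big[\sum_iN_i(\mu_i^n)^2+\sum_{i,j}\mu_i^n\mu_j^n\int_0^{bT_n}p_t(i,j)^2\,\d t\Big]\le Cw_n .
\]
Choose $n_1$ such that $T_l/b\ge2bT_n$ whenever $l\ge n+n_1$. For such $l$, Proposition~\ref{P.single}(a) gives
\[
\E[Z_nZ_l]\le\E[Z_n]\,\max_{i\in Q_n}\sum_j\mu_j^l\int_{T_l/(2b)}^{bT_l}p_t(i,j)^2\,\d t\le Cw_nw_l .
\]
For $|l-n|<n_1$ we use $\E[Z_nZ_l]\le C(w_n+w_l)$. A finite sum $\sum Z_n$ over large indices therefore has mean at least $c\sum w_n$ and second moment at most $C\sum w_n+C(\sum w_n)^2$. If \eqref{wiener} holds, then the Paley--Zygmund inequality shows that $\sum_nZ_n=\infty$ with positive probability. Each mark contributes to finitely many $Z_n$, so on this event there are infinitely many marks.

\emph{Step 3: Convergence implies coexistence.} Let $A\subset Q_k$ and $s=1/T_k$, and take $h$ and $\mu$ from Lemma~\ref{L.eq} with $v=V\one_A$. Then $(N+\Gamma_s)\mu=1$ on $A$. By \eqref{energy} and \eqref{thomson},
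\[
\mu(A)=\langle\mu,(N+\Gamma_s)\mu\rangle\ge c\,\mu(A)^2/\cC_k ,
\]
so that $\mu(A)\le C\cC_k$. Now $1-h$ is the probability of a mark in $A$ before $\tau_s$. By \eqref{eqm}, for every $t_0\ge0$,
\begin{equation}\label{hit}
\begin{aligned}
\P\big(\text{mark in $A$ during }[t_0,t_0+T_k]\big)&\le\e\,\E[1-h(\bX_{t_0})]\\
&\le C\cC_k\max_{j\in A}\int_{t_0}^\infty\e^{-s(t-t_0)}p_t(0,j)^2\,\d t .
\end{aligned}
\end{equation}
Define the \emph{rank} of a mark $(t,i)$ as the least $k$ with $t\le T_k$ and $i\in Q_k$. If there is a mark of rank $k$, with $k$ large, then one of three events occurs.
\begin{itemize}
\item There is a mark in $Q_k$ during $[T_{k-1},T_k]$. By \eqref{hit} and Proposition~\ref{P.single}(a), this has probability at most $Cw_k$.
\item There is a mark in $Q_k\setminus Q_{k-1}$ during $[T_{k'},T_k]$. By \eqref{hit} and Proposition~\ref{P.single}(a,c), this has probability at most $Cw_k$.
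\item $\sigma_{k-1}\le T_{k'}$. By Proposition~\ref{P.single}(d), this has probability at most $C3^{-\sqrt k}$.
\end{itemize}
If $\sum_kw_k<\infty$, then the ranks are almost surely bounded, by the Borel--Cantelli lemma. All marks then lie in a bounded time interval, and so there are finitely many.
\end{proof}

In the next two proofs $v_n:=\sum_{i\in Q_n}1/N_i$. By \eqref{rec}, $\cC_n\le v_n$.

\begin{proof}[Proof of Corollary~\ref{C.bdd}]
Here $R(Q)\asymp\ell(Q)^{2-2d}$. If $d=1$, then $\mu=\delta_0$ in \eqref{thomson} gives $w_n\ge c/(N_0+n)$. If $d=2$, then take $\mu_i=1/N_i$ on $Q_n$. Since $\mu(Q)\le\ell(Q)^2$, we have $\sum_iN_i\mu_i^2+I_n(\mu)\le Cnv_n$. After normalising $\mu$, we get $cv_n/n\le\cC_n\le v_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.rad}]
Assumption~\ref{A.reg} holds, because $m(B(x,r))\asymp r^dg(|x|+r)$. Put $f_n:=f(3^n)$, $g_n:=g(3^n)$ and $u_n:=R_nv_n$. Condition \eqref{simple} says that $\sum u_n=\infty$. It is necessary for clustering because $w_n\le u_n$. For sufficiency, note that $R(Q)\asymp\ell(Q)^{2-2d}/g_k$ when $Q=Q_k$ or $Q\subset Q_k\setminus Q_{k-1}$.

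If $d=1$, then take $\mu_i=1/N_i$ on $Q_n$. Since $v_k\ge c3^k/f_k$, the cubes just mentioned contribute at most $Cv_k^2/g_k\le Cv_nu_k$ to $I_n(\mu)$. Hence $w_n\ge cu_n/(1+u_1+\dots+u_n)$, and $\sum u_n=\infty$ implies $\sum w_n=\infty$.

If $d=2$, then exchanging the order of summation shows that $\sum u_n\asymp\sum1/(f_ng_n)$. Since $N_im_i=N_i+M_i$, this proves the last assertion. The uniform measure on $Q_n\setminus Q_{n-1}$ gives $w_n\ge c/(n+f_ng_n)$. As $f_ng_n$ is non-decreasing, Cauchy condensation shows that $\sum1/(f_ng_n)=\infty$ implies $\sum w_n=\infty$.
\end{proof}

\subsection{Ergodic sizes}

\begin{proof}[Proof of Theorem~\ref{T.erg}]
Write $\mathbf P$ and $\mathbf E$ for the law of the sizes and its expectation. Put
\[
W(x):=\sum_{k\ge0}\frac{3^{k\alpha}}{m(x+Q_k)} .
\]
By monotonicity, \eqref{volume} is equivalent to $W(0)=\infty$. Both this event and the event of clustering are invariant under shifts, so each has probability $0$ or $1$.

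\emph{Step 1: Coexistence implies $W(0)<\infty$.} Lemma~\ref{L.eq} with $v=V$ and $s=0$ gives a stationary ergodic field $\mu$ with $0<\mu_i\le1$ and $\Gamma\mu\le1$. Apply Proposition~\ref{P.tree}(a) to $\mu\one_{Q_n}$ and let $s\downarrow0$. This gives $I_n(\mu)\le C|Q_n|$ with a deterministic $C$. Take expectations, divide by $|Q_n|$ and let $n\to\infty$, to get
\[
\mathbf E\Big[\sum_{k\ge1}\Big(\frac{\mu(Q_k)}{3^{kd}}\Big)^2\frac{3^{k\alpha}}{m(Q_{k+1})}\Big]\le C .
\]
By the ergodic theorem, $3^{-kd}\mu(Q_k)\to\mathbf E[\mu_0]>0$. Hence $W(0)<\infty$ almost surely.

\emph{Step 2: A set with finite potential.} Suppose that $W(0)<\infty$ almost surely. Choose a constant $b_1$ such that $A:=\{x\colon W(x)\le b_1\}$ contains $0$ with positive probability. By the ergodic theorem, for a large constant $b_2$ the same holds for
\[
A':=\big\{x\in A\colon\ |A\cap(x+Q_k)|\ge3^{kd}/b_2\text{ for all }k\big\}.
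\]
We apply Proposition~\ref{P.tree}(b) to $\mu=\one_{A'\cap Q_n}$. For a cube $Q$ of level $k\ge1$ that meets $A'$, pick $x_Q\in Q\cap A'$ and put $A_Q:=A\cap(x_Q+Q_k)$. Let
\[
(j,\kappa):=(k,0)\ \text{ if }d<\alpha,\qquad(\lfloor k/2\rfloor,d/2)\ \text{ if }d=\alpha,\qquad(0,d)\ \text{ if }d>\alpha .
\]
Let $\nu_Q$ be the average, over $x\in A_Q$, of the normalised restrictions of $m$ to $x+Q_j$. It is supported in $Q^+$, and $\nu_Q(B(z,\rho))\le C((\rho+3^j)/3^k)^d$. So \eqref{frost} holds in all three cases. A point lies in at most $3^{jd}$ of the sets $x+Q_j$, so Cauchy--Schwarz gives
\[
\chi(Q)\le\frac{3^{jd}}{|A_Q|^2}\sum_{x\in A_Q}\frac1{m(x+Q_j)}\le\frac1{|A_Q|} .
\]
Since $\mu(Q)\le b_2|A_Q|$, we get $\chi(Q)\mu(Q)\le b_2$ and
\[
\ell(Q)^{\alpha-d}\chi(Q)\mu(Q)^2\le b_2^2\,3^{(k-j)(\alpha-d)}\sum_{x\in A\cap Q^+}\frac{3^{j\alpha}}{m(x+Q_j)} .
\]
In each of the three cases, the sum of the right-hand side over $Q\in\cT_n$ is at most $C\sum_{x\in A\cap Q_{n+1}}W(x)\le C|Q_n|$. Therefore $\langle\mu,\Gamma_s\mu\rangle\le C|Q_n|+C/s$, with a deterministic $C$. Take expectations, divide by $|Q_n|$, let $n\to\infty$ and then $s\downarrow0$. By stationarity and Fatou's lemma,
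\begin{equation}\label{finpot}
\mathbf E\Big[\one_{A'}(0)\sum_{x\in A'}\Gamma(0,x)\Big]<\infty .
\end{equation}

\emph{Step 3: $W(0)<\infty$ implies coexistence.} Let $\Pi(i,j)$ be the probability that $\bX$, after leaving $\mathbf i$, next enters the diagonal at $\mathbf j$. Then $2(\bar a+\lambda)\Gamma=\sum_{n\ge0}\Pi^n$. The weight $\varpi\otimes\varpi$ and the total jump rate are both constant on the diagonal, so reversal of paths gives $\Pi(i,j)=\Pi^*(j,i)$. Hence all row sums and all column sums of $\Pi$ are at most $1$. By stationarity they have the same mean.

Suppose that the system clusters. Then $\bX$ returns to the diagonal almost surely, so the row sums equal $1$. The column sums then equal $1$ as well. This means that $\mathbf P$ is invariant for the sizes as seen from the $\Pi$-chain. By Poincar\'e recurrence, on the event $\{0\in A'\}$ the $\Pi$-chain visits $A'$ infinitely often. This contradicts \eqref{finpot}.
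\end{proof}

\subsection{Dependence on the kernel}

Let $d=2$. The kernel $a$ has rate $1$ to each of the four neighbours. The kernel $a'$ has rate $1$ to the vertical and rate $\varepsilon$ to the horizontal neighbours, and its quantities carry a prime. We place the small colonies at the ends of horizontal corridors whose walls consist of strong seed-banks. For integers $\ell,w\ge2$ define a box, a corridor and a room by
\[
\begin{aligned}
&\mathsf B_\ell:=[\ell,(w+4)\ell]\times[-2\ell,2\ell],\qquad\mathsf C_\ell:=[\ell,(w+3)\ell)\times(-\ell,\ell),\\
&\mathsf R_\ell:=B\big(((w+1)\ell,0),\ell/4\big).
\end{aligned}
\]
The \emph{pattern} with integer parameters $(w,D,\Lambda)$ has $m=D$ on the walls $\mathsf B_\ell\setminus\mathsf C_\ell$, $\ell\in\{\Lambda,\Lambda^2,\dots\}$, and $m=2$ elsewhere.

\begin{lemma}{\bf [Corridors]}\label{L.corr}
There is an $\varepsilon>0$ with the following property. For every $\eta>0$ there is a pattern, with $D$ as large as we wish, such that if $2\le m\le D$ and $m$ agrees with the pattern outside a finite set, then $\Gamma'(0,x)<\eta\,\Gamma(0,x)$ for all $x\in\mathsf R_\ell$ and all large $\ell=\Lambda^k$.
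\end{lemma}

\begin{proof}
We use the description of $g_s$ as the Green function of a random walk $S$ killed at rate $q_s$.

\emph{Lower bound for $a$.} Let $s=\ell^{-2}$. Inside $B(0,\ell/2)$ we have $m=2$ off $B(0,(w+4)\ell/\Lambda)$. The Green function of $B(0,\ell/2)$ with pole $0$ is at most $C\lg_\ell$. Hence the integral of $q_s(S)$ up to the exit from this ball has mean at most $C+CD(w/\Lambda)^2\log\Lambda$. We take $\Lambda\ge100w$ so large that the second term is at most $1$. Then $S$ survives until this exit with probability at least $c$.

Every exit point is joined to $x$ by a chain of at most $Cw$ overlapping squares of side $\ell/10$, on which $q_s\le2\ell^{-2}$. By the invariance principle, $S$ follows this chain and survives with probability at least $\e^{-Cw}$. It then spends a mean time at least $c$ at $x$, by the local limit theorem. By Cauchy--Schwarz,
\begin{equation}\label{low}
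\Gamma(0,x)\ge2s\,g_s(0,x)^2\ge\e^{-C_1w}\ell^{-2},
\end{equation}
with an absolute constant $C_1$.

\emph{Choice of $\varepsilon$.} Start the $a'$-walk at $x$, and let $\sigma$ be the time at which it hits the boundary of $\mathsf B_\ell$. The vertical motion gives $\P(\sigma>\vartheta w\ell^2)\le C\e^{-c\vartheta w}$. For $\vartheta\le\ell$, the exponential Chebyshev inequality shows that the horizontal motion travels a distance $w\ell/2$ to the left by time $\vartheta w\ell^2$ with probability at most $\exp(-\vartheta w/2+C\varepsilon\vartheta^3w)$. These constants are absolute. Choose $\vartheta$ large and then $\varepsilon$ small, so that $S_\sigma$ lies on the left side of $\mathsf B_\ell$ with probability at most $C\e^{-2C_1w}$. From here on, constants may depend on $\varepsilon$ and $\lambda$, but not on the pattern.

\emph{Upper bound for $a'$.} The $a'$-walk has transition probabilities at most $C\min\{1,t^{-1},t|y-z|^{-4}\}$. Since $q_s\ge s$, it follows that, with $r:=s^{-1/2}$,
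\begin{equation}\label{free}
g_s'(y,z)\le C(1+\lg_r(y-z)),\qquad\sup_{|z|\ge\ell}g'_s(z,0)\le C\min\{(s\ell^2)^{-1/2},(s\ell^2)^{-2}\}.
\end{equation}
In $\Phi'_s(y)=\sum_zq_s(z)g'_s(y,z)^2$, the terms with $1+|z-y|\ge r/D$ contribute at most $C\log D$, by \eqref{q}. The other terms contribute at most $C$, since $q_s\le sD$. So $p'_t\le Ct^{-1}\log D$ by Lemma~\ref{L.heat}, and
\begin{equation}\label{up}
\Gamma'(0,x)\le C\log D\int_0^\infty\frac{p'_t(0,x)}t\,\d t=C\log D\int_0^\infty g'_s(x,0)\,\d s .
\end{equation}
By \eqref{free}, the range $s\le D^{-1/3}\ell^{-2}$ contributes at most $CD^{-1/6}\ell^{-2}$ to the last integral. For larger $s$ and large $\ell$ we have $q_s\ge\frac12D^{2/3}\ell^{-2}$ on the wall. If $S_\sigma$ is not on the left side, then the walk first reaches distance $\lfloor\ell/2\rfloor$ from the corridor, and afterwards moves a distance $\ell/3$ inside the wall before time $\sigma$. By Doob's inequality this move takes time at least $D^{-1/3}\ell^2$, except with probability $CD^{-1/3}$. The walk therefore survives until $\sigma$ with probability at most $C\e^{-2C_1w}+CD^{-1/3}$. Since $|S_\sigma|\ge\ell$, \eqref{free} and \eqref{up} give
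\[
\Gamma'(0,x)\le C\ell^{-2}\big(\e^{-2C_1w}+D^{-1/6}\big)\log D .
\]
Take $D:=\lceil\e^{12C_1w}\rceil$. By \eqref{low}, $\Gamma'(0,x)/\Gamma(0,x)\le Cw\e^{-C_1w}$, which is less than $\eta$ for large $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.kernel}]
The bound \eqref{free} holds for both kernels and every $m$. By Lemma~\ref{L.heat}, $p_t$ and $p'_t$ are at most $Ct^{-1}\log(2+t)$, uniformly in $m$. Thus $\Gamma$ and $\Gamma'$ are bounded. Moreover, for fixed $x$, the values $\Gamma(0,x)$ and $\Gamma'(0,x)$ change arbitrarily little if $m$ is modified outside a sufficiently large ball.

We construct radii $0=r_0<r_1<\dots$, finite sets $A_j\subset B(0,r_j)\setminus B(0,r_{j-1})$ and an integer-valued $m\ge2$ such that, for all $j\ge1$,
\begin{equation}\label{block}
\Gamma'(0,x)<2^{-j}\Gamma(0,x)\ \text{ for }x\in A_j,\qquad\E\Big[\exp\Big(-\tfrac12\int_0^\infty\one_{A_j}(\bX_t)\,\d t\Big)\Big]<\tfrac12 .
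\end{equation}
The expectation refers to the kernel $a$. Put $m_0:=2$. Given $m$ on $B(0,r_{j-1})$, extend it provisionally by a pattern from Lemma~\ref{L.corr} with $\eta=2^{-j}$ and with $D$ larger than all values used so far. Let $A$ be the union of the rooms outside $B(0,r_{j-1})$ to which the lemma applies. This set fills a fraction of $Q_n$ that is bounded away from $0$ for large $n$.

Apply Corollary~\ref{C.bdd}(b) with the provisional $m$ and with auxiliary active sizes $2$ on $A$ and $(2+|i|)^3$ off $A$. It gives $H=\infty$ almost surely. The part of $H$ collected off $A$ has finite mean, so $\int_0^\infty\one_A(\bX_t)\,\d t=\infty$ almost surely. Hence \eqref{block} holds for a large finite $A_j\subset A$. Choose $r_j$ so large that \eqref{block} remains true under every modification of $m$ outside $B(0,r_j)$, and fix $m$ on this ball. This completes the construction.

For the final $m$ and the kernel $a$, let $\mu^j$ be given by Lemma~\ref{L.eq} with $v=\frac12\one_{A_j}$ and $s=0$. Then $\mu^j\le\frac12\one_{A_j}$, $\Gamma\mu^j\le1$ and $(\Gamma\mu^j)_0\ge\frac12$. With $\mu:=\sum_j\mu^j$, define
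\[
N_i:=\big\lceil1/\max\{\mu_i,(2+|i|)^{-3}\}\big\rceil,\qquad M_i:=(m_i-1)N_i .
\]
Then $N_i,M_i\ge2$ and $\frac12\mu_i\le1/N_i\le\mu_i+(2+|i|)^{-3}$.

For $a'$, \eqref{block} gives $\E'[H]\le\sum_j2^{-j}+C<\infty$, so the system coexists. For $a$, the variable $H_j:=\int_0^\infty\mu^j(\bX_t)\,\d t$ has mean at least $\frac12$ and, since $\Gamma\mu^j\le1$, second moment at most $2$. By the Paley--Zygmund inequality, $\P(H_j\ge\frac14)\ge\frac1{32}$. With positive probability this event occurs for infinitely many $j$, and then $H\ge\frac12\sum_jH_j=\infty$. So the system clusters.
\end{proof}

\section{Discussion}\label{s.disc}

The recursion \eqref{rec} separates the two ways in which the sizes protect diversity. A large active population is a resistance at a leaf of the tree: lineages that meet there seldom coalesce. Strong seed-banks lower the factor $R(Q_n)$, which by Proposition~\ref{P.single}(b) measures how long two lineages are simultaneously active in a given colony on the time scale $T_n$. Dropping all interior resistances replaces $\cC(Q_n)$ by $|Q_n|$ divided by the harmonic mean of the $N_i$ over $Q_n$. A role for this harmonic mean was suggested in \cite{HN2}, and Corollary~\ref{C.rad} confirms it for monotone profiles.

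Theorem~\ref{T.crit} and Corollary~\ref{C.bdd} contain the dichotomy of \cite{HN2}, except for symmetric kernels on $\Z$ without a moment of order $2+\delta$. That case follows from Proposition~\ref{P.H}, without regular variation. For symmetric $a$, the difference $Y-Y'$ is a time change of the $a$-walk. If this walk is recurrent, then the lineages share a colony at arbitrarily late times. Under \eqref{old}, each such occasion increases $H$ by a fixed amount with probability bounded away from $0$, and so $H=\infty$.

Theorem~\ref{T.crit} applies to all parameters, but for $d\le2$ we have not turned it into a series in every case. The cases left out are kernels with drift, deterministic sizes with heavy-tailed migration, ergodic sizes with kernels that have no index, and deterministic seed-banks that violate the doubling condition. In the last case, Theorem~\ref{T.kernel} shows that on $\Z^2$ any answer must involve the kernel. We do not know whether the same is true on $\Z$.

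\appendix
\section{Fourier estimates}\label{app}

This appendix proves the three standard estimates used in Section~\ref{s.dual}.

\begin{lemma}{\bf [Almost orthogonality]}\label{L.orth}
Let $\beta\in\mathbb R$ and $\varepsilon>0$. If finitely many functions $f_k$ satisfy $\|f_k\|^2_{\beta\pm\varepsilon}\le b_k3^{\mp\varepsilon k}$, then $\|\sum_kf_k\|_\beta^2\le C_\varepsilon\sum_kb_k$.
\end{lemma}

\begin{proof}
For $k\le l$, the inner product of $f_k$ and $f_l$ associated with $\|\cdot\|_\beta$ has modulus at most $\|f_k\|_{\beta-\varepsilon}\|f_l\|_{\beta+\varepsilon}\le(b_kb_l)^{1/2}3^{-\varepsilon(l-k)/2}$. Sum over $k$ and $l$.
\end{proof}

\begin{lemma}{\bf [Cost of moving a measure]}\label{L.frost}
Let $\nu,\nu'$ be probability measures on a set of diameter at most $9\ell$, with $\ell\geq1$. Suppose that both give mass at most $C(\rho/\ell)^\kappa$ to every ball of radius $\rho\ge1$. If $d-\kappa<\beta<d+2$, then $\|\nu-\nu'\|_{-\beta}^2\le C\ell^{\beta-d}$.
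\end{lemma}

\begin{proof}
On $|\theta|\le1/\ell$, use $|\hat\nu-\hat\nu'|\le C\ell|\theta|$. For $\rho\ge1$, the uniform distribution $u_\rho$ on $B(0,\rho)$ has $\hat u_\rho\ge c$ on $|\theta|\le1/\rho$. By Parseval's identity,
\[
\int_{|\theta|\le1/\rho}|\hat\nu|^2\,\d\theta\le C\sum_x(\nu*u_\rho)(x)^2\le C\rho^{-d}(\rho/\ell)^\kappa .
\]
Also $\int_{[-\pi,\pi]^d}|\hat\nu|^2\,\d\theta\le C\ell^{-\kappa}$, and the same bounds hold for $\nu'$. The region $|\theta|>1/\ell$ thus contributes at most $C\sum_\rho\rho^{\beta-d}(\rho/\ell)^\kappa\le C\ell^{\beta-d}$, where $\rho$ runs through the powers of $2$ in $[1,\ell]$.
\end{proof}

\begin{lemma}{\bf [Potential kernel]}\label{L.pot}
Let $a$ be as in Assumption~\ref{A.reg}, and let $a_t$ be the transition kernel of the walk with rates $a$. The limit
\[
\fa(x):=\lim_{s\downarrow0}\int_0^\infty\e^{-st}\,[a_t(0,0)-a_t(0,x)]\,\d t
\]
exists and is non-negative and subadditive. The generator of the walk maps $z\mapsto\fa(x-z)$ to $\delta_x$. For some $\gamma>0$,
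\[
\fa(x)=\gamma|x|+O(|x|^{1-\delta})\ \text{ if }d=1,\qquad\fa(x)=\gamma\log(1+|x|)+O(1)\ \text{ if }d=2 .
\]
\end{lemma}

\begin{proof}
The integral equals $(2\pi)^{-d}\int(1-\e^{-\ii\theta\cdot x})(s+\psi(\theta))^{-1}\,\d\theta$. We have $\psi=\psi_0+O(|\theta|^{2+\delta})$, with $\psi_0$ a positive definite quadratic form. Replacing $\psi$ by $\psi_0$ changes the integrand by at most $C\min\{1,|x||\theta|\}|\theta|^{\delta-2}$, uniformly in $s$. The integral of this bound is $O(|x|^{1-\delta})$ if $d=1$ and $O(1)$ if $d=2$. After the replacement the odd part cancels, and the limit is $(2\pi)^{-d}\int(1-\cos\theta\cdot x)\psi_0(\theta)^{-1}\,\d\theta$. This equals $\gamma|x|+O(1)$ if $d=1$ and $\gamma\log(1+|x|)+O(1)$ if $d=2$.

The resolvent $r_s(x):=\int_0^\infty\e^{-st}a_t(0,x)\,\d t$ satisfies $r_s(x)\le r_s(0)$ and $r_s(x+y)r_s(0)\ge r_s(x)r_s(y)$. Hence $r_s(0)-r_s(\cdot)$ is non-negative and subadditive, and so is $\fa$. The statement about the generator follows from the resolvent equation by dominated convergence, because $sr_s(0)\to0$.
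\end{proof}

\end{document}
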